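\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[A Short Proof of the Localization Theorem]{A Short Proof of the Localization Theorem\\
for Uniform Algebras\\ with Real-Analytic Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson and Izzo proved that a uniform algebra with real-analytic generators on a suitable compact set $K$ in a real-analytic variety equals $C(K)$, provided that its maximal ideal space is $K$ and it has the countable approximation property. A short proof of this theorem is given. It needs no structure theory of real-analytic varieties, and beyond elementary analysis and Gelfand theory it quotes only the Shilov idempotent theorem.
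\end{abstract}

\maketitle

\section{Introduction} \label{intro}

Let $K$ be a compact subset of $\R^n$, and give the algebra $C(K)$ of continuous complex functions on $K$ the supremum norm $\|\cdot\|_K$. A \emph{uniform algebra} on $K$ is a closed, point-separating subalgebra $A$ of $C(K)$ with $1\in A$. The equation $\mathfrak{M}_A=K$ (the maximal ideal space of $A$ is $K$) means that the point evaluations are the only characters of $A$.

A question raised at the 1965 Tulane symposium \cite[p.~348]{birtel} asks whether a uniform algebra must contain every continuous function on its maximal ideal space if it approximates every such function locally. Izzo \cite{izzo_localization} gave an affirmative answer for algebras with $C^1$ generators on compact two-manifolds, assuming only the following weaker form of local approximation.

\begin{definition}
The algebra $A$ has the \emph{countable approximation property} if, given $f\in C(K)$, one can write $K$ as a countable union of compact sets on each of which $f$ is a uniform limit of members of $A$.
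\end{definition}

Anderson and Izzo then treated real-analytic generators in all dimensions. A function is called \emph{real-analytic on $K$} if it has a real-analytic extension to a neighborhood of $K$ in $\R^n$; different functions may have different neighborhoods. A \emph{real-analytic subvariety} of an open set $\Omega\subset\R^n$ is a subset of $\Omega$ given, near each point of $\Omega$, by finitely many real-analytic equations. The purpose of this paper is to give a short proof of their theorem.

\begin{theorem}[\cite{anderson_izzo}, Theorem~1.3] \label{main_theorem}
Suppose that $K$ is a compact set in a real-analytic subvariety $V$ of an open set $\Omega\subset\R^n$, and that the boundary $\partial K$ of $K$ relative to $V$ is a real-analytic subvariety of $V$. If $A$ is a uniform algebra on $K$ that is generated by functions real-analytic on $K$, satisfies $\mathfrak{M}_A=K$, and has the countable approximation property, then $A=C(K)$.
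\end{theorem}

Let $A^\perp$ be the space of complex Borel measures on $K$ that annihilate $A$. The \emph{essential set} of $A$, a notion due to Bear \cite{bear}, is the closure $E$ of the union of the supports of these measures. By the Hahn--Banach theorem, $A$ contains every continuous function that vanishes on $E$. So the task is to show that $E$ is empty. Two applications of the next result, in which $K$ is an arbitrary compact set, will do this.

\begin{theorem} \label{support_theorem}
Let $A$ be a uniform algebra on a compact set $K\subset\R^n$ that is generated by functions real-analytic on $K$, satisfies $\mathfrak{M}_A=K$, and has the countable approximation property. Let $E$ be its essential set. If $Y$ is a real-analytic subvariety of an open set $W\subset\R^n$ and
\[ E\cap W\subset Y\subset K, \]
then $E\cap W=\emptyset$.
\end{theorem}

The proof in \cite{anderson_izzo}, modeled on \cite{anderson_izzo_peak}, filters the variety by exceptional sets and by singular sets, and removes these from the support of an annihilating measure by nested inductions. It relies on the dimension theory of real-analytic varieties and their singular sets, on Izzo's approximation theorem \cite[Theorem~1.3]{izzo_manifolds}, on Rossi's local peak set theorem, and on the Shilov idempotent theorem. Izzo \cite{izzo_discs} later obtained Theorem~\ref{main_theorem} from a stronger result about analytic discs. From that paper we take the idea of working with the essential set, which makes Rossi's theorem unnecessary. The filtrations, the inductions, and the approximation theorem all remain in \cite{izzo_discs}.

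Two further simplifications are made here. First, the filtrations and inductions are replaced by the choice of one manifold, of least dimension among those that contain a nonempty open piece of $E$. Singular points never have to be considered. Second, the approximation theorem is not quoted: the local statement we need is derived directly from the idempotent theorem, which the earlier proofs already use to exclude isolated points. The closest precedent for this second step is the proof of Izzo's approximation theorem by Samuelsson and Wold \cite[Section~2]{samuelsson_wold}. They combine Manne's approximation by Gaussian kernels with the Arens--Calder\'on lemma and a Cousin problem with estimates on a Stein neighborhood. We keep the Gaussian kernels and replace the rest by a truncation of a power series.

Section~\ref{prelims} contains three lemmas on uniform algebras. In Section~\ref{proof} we choose the manifold and prove the two theorems.

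\section{Preliminaries} \label{prelims}

The following is the Shilov idempotent theorem.

\begin{theorem}[see \cite{gamelin}, III.6.5] \label{shilov}
If a subset of the maximal ideal space of a commutative unital complex Banach algebra is both open and closed, then its characteristic function is the Gelfand transform of an element of the algebra.
\end{theorem}

In this section $A$ is a uniform algebra on a compact set $K\subset\R^n$, and $E$ is its essential set. Submanifolds of $\R^n$ are nonempty, embedded, and without boundary, but need not be closed. Differentials are always taken on the submanifold under discussion. Since each $\mu\in A^\perp$ is carried by $E$, and the supports of these measures have dense union in $E$, we have:
\begin{equation} \label{eq:essential}
\text{if $U\neq\emptyset$ is open in $E$, then $\mu|_U\neq0$ for some $\mu\in A^\perp$.}
\end{equation}

The plan is to set two facts against each other. Consider the Jacobians of $m$-tuples of generators on an $m$-dimensional manifold $M\subset K$. Because $\mathfrak{M}_A=K$, they all vanish on any open piece of $E$ lying in $M$ (Lemma~\ref{vanishing_lemma}). Because of the countable approximation property, they do not all vanish identically on $M$ (Lemma~\ref{nonvanishing_lemma}). For the manifold chosen in Section~\ref{proof}, these two facts will be incompatible.

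The first lemma is a quantitative relative of Rossi's local maximum modulus principle \cite{rossi}. Its proof adjoins an inverse to $A$ by a construction of Arens \cite{arens}. We associate the use of auxiliary Banach algebras in such local questions with G.~R. Allan, and claim no priority for the device.

\begin{lemma} \label{power_lemma}
Assume $\mathfrak{M}_A=K$. Let $U$ be open in $E$, and let $g\in A$ satisfy $|g|<1$ on $\ov U\setminus U$. Then there is a constant $C$ such that
\[ \Bigl|\int_U g^k\,d\mu\Bigr|\le C\|\mu\| \qquad\text{for all $\mu\in A^\perp$ and all integers $k\ge1$.} \]
\end{lemma}

\begin{proof}
Put $L=\{x\in E:|g(x)|\ge1\}$. If $L$ is empty, take $C=1$. Otherwise, let $B$ be the Banach algebra of power series $\sum_{j\ge0}a_jw^j$ with coefficients in $A$ and finite norm $\sum\|a_j\|_K$. A character of $B$ restricts to a point evaluation on $A$ and sends $w$ to a number of modulus at most $1$. So the characters of $B$ are the maps
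\[ \sum a_jw^j\longmapsto\sum a_j(x)\lambda^j \qquad (x\in K,\ |\lambda|\le1). \]
The function $\operatorname{dist}(\cdot,E)$ belongs to $A$, since it vanishes on $E$. Let $I$ be the closed ideal of $B$ generated by this function and $1-gw$. The character given by $(x,\lambda)$ annihilates $I$ exactly when $x\in L$ and $\lambda=1/g(x)$. We thus have a continuous bijection, hence a homeomorphism, from the compact set $L$ onto the maximal ideal space of $B/I$.

The set $U\cap L=\ov U\cap L$ is open and closed in $L$. Applying Theorem~\ref{shilov} to $B/I$, we obtain an element $\sum a_jw^j$ of $B$ such that
\[ \sum_{j=0}^\infty a_jg^{-j}=\chi_U\quad\text{on }L, \]
where $\chi_U$ is the characteristic function of $U$. Set
\[ C=1+\sum_{j=0}^\infty\|a_j\|_K, \qquad b_k=\sum_{j=0}^k a_jg^{k-j}\in A. \]
On $L$ we have $|\chi_Ug^k-b_k|=|\sum_{j>k}a_jg^{k-j}|\le C$, because $|g|\ge1$ there. On $E\setminus L$ we have $|\chi_Ug^k-b_k|\le1+|b_k|\le C$, because $|g|<1$ there. Since
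\[ \int_Ug^k\,d\mu=\int_E(\chi_Ug^k-b_k)\,d\mu \]
for $\mu\in A^\perp$, the estimate follows.
\end{proof}

In particular, \emph{if $\mathfrak{M}_A=K$, then $E$ has no isolated points}. Indeed, if $p$ were isolated, the lemma with $U=\{p\}$ and $g=2$ would give $\mu(\{p\})=0$ for all $\mu\in A^\perp$, contrary to (\ref{eq:essential}).

The next lemma is a local form of the approximation theorem of \cite{izzo_manifolds}. The kernels in its proof are of the kind used by Baouendi and Treves \cite{baouendi_treves} and by Manne (see \cite{samuelsson_wold}).

\begin{lemma} \label{vanishing_lemma}
Assume $\mathfrak{M}_A=K$. Let $M\subset K$ be a $C^1$ submanifold of $\R^n$ of dimension $m\ge1$, and let $S$ be an open subset of $E$ contained in $M$. If $f_1,\ldots,f_m\in A$ are $C^1$ on $M$, then $df_1\wedge\cdots\wedge df_m=0$ at every point of $S$.
\end{lemma}

\begin{proof}
Suppose the form is nonzero at $p\in S$. Use a chart to identify a neighborhood of $p$ in $M$ with a neighborhood of $p=0$ in $\R^m$. The Jacobian matrix $F'(y)$ of $F=(f_1,\ldots,f_m)$ is an invertible complex $m\times m$ matrix for $y$ near $0$. For such $y$, define a function on all of $K$ by
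\[ h_y=Q\bigl(F'(y)^{-1}(F-F(y))\bigr), \qquad\text{where } Q(z)=z_1^2+\cdots+z_m^2. \]
This is a quadratic polynomial in $f_1,\ldots,f_m$ with coefficients continuous in $y$. Hence $h_y\in A$, and $y\mapsto h_y$ is continuous in norm. For $x,y\in\R^m$ near $0$,
\[ h_y(x)=Q\bigl(T(x,y)(x-y)\bigr), \qquad T(x,y)=F'(y)^{-1}\!\int_0^1F'(y+t(x-y))\,dt. \]
The matrix $T$ is continuous, and $T(x,x)$ is the identity. So we can choose a ball $D=\{|x|<r\}$, with closure in the chart, such that $U=E\cap D$ is contained in $S$ and
\begin{equation} \label{eq:gauss}
\operatorname{Re}h_y(x)\ge\tfrac12|x-y|^2 \qquad (x,y\in\ov D).
\end{equation}
The set $U=S\cap D$ is open in $E$, and $\ov U\setminus U$ lies in the sphere $|x|=r$. Therefore, with $\delta=r^2/5$, Lemma~\ref{power_lemma} applies to $U$ and $g=e^{2\delta-h_0}$.

Choose an open ball $D'\subset D$ about $0$ such that $\|h_y-h_0\|_K\le\delta$ for $y\in D'$, and fix $\mu\in A^\perp$. For $y\in D'$, the measure $e^{k(h_0-h_y)}\mu$ annihilates $A$ and has norm at most $e^{k\delta}\|\mu\|$. Using this measure in Lemma~\ref{power_lemma} and dividing by $e^{2k\delta}$, we find
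\begin{equation} \label{eq:decay}
\Bigl|\int_Ue^{-kh_y}\,d\mu\Bigr|\le Ce^{-k\delta}\|\mu\| \qquad (y\in D',\ k\ge1).
\end{equation}

Now let $\psi$ be a continuous function with compact support in $D'$, and put
\[ \psi_k(x)=(k/\pi)^{m/2}\int_{D'}e^{-kh_y(x)}\psi(y)\,dy \qquad (x\in D). \]
Under the substitution $y=x+s/\sqrt k$, the integrand, including the constant factor, becomes $\pi^{-m/2}e^{-Q(T(x,y)s)}\psi(y)$. By (\ref{eq:gauss}) its modulus is at most $e^{-|s|^2/2}\sup|\psi|$, and it tends to $\pi^{-m/2}e^{-|s|^2}\psi(x)$ as $k\to\infty$. By dominated convergence, $\psi_k\to\psi$ pointwise and boundedly on $D$. On the other hand, Fubini's theorem and (\ref{eq:decay}) give
\[ \int_U\psi_k\,d\mu=O\bigl(k^{m/2}e^{-k\delta}\bigr). \]
Hence $\int_U\psi\,d\mu=0$. As $\psi$ was arbitrary, $\mu$ restricts to zero on $E\cap D'$. This set is an open neighborhood of $p$ in $E$ and does not depend on $\mu$, so (\ref{eq:essential}) is contradicted.
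\end{proof}

The last lemma is the only place where the countable approximation property enters. Its proof is a shortened version of the argument by Stokes' theorem in \cite[Lemma~2.6]{anderson_izzo}.

\begin{lemma} \label{nonvanishing_lemma}
Assume that $A$ has the countable approximation property and is generated by a family $\Phi$ of functions real-analytic on $K$. If $M\subset K$ is a smooth submanifold of $\R^n$ of dimension $m\ge1$, then $df_1\wedge\cdots\wedge df_m\not\equiv0$ on $M$ for some $f_1,\ldots,f_m\in\Phi$.
\end{lemma}

\begin{proof}
Choose $f_1,\ldots,f_r\in\Phi$, with $r\ge0$ as large as possible, such that $\omega=df_1\wedge\cdots\wedge df_r\not\equiv0$ on $M$. (If $r=0$, then $\omega=1$.) By maximality and the product rule, $dP\wedge\omega\equiv0$ for every polynomial $P$ in members of $\Phi$.

Suppose $r<m$. The differentials of the coordinate functions of $\R^n$ span each cotangent space of $M$. So for one of these functions, say $u$, the form $du\wedge\omega$ has no zeros on some coordinate ball $G$ in $M$. By the countable approximation property and the Baire category theorem, we may replace $G$ by a smaller ball on which $u$ is the uniform limit of polynomials $P_k$ in members of $\Phi$. For each smooth $(m-r-1)$-form $\eta$ with compact support in $G$, Stokes' theorem gives
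\begin{align*}
\int_G du\wedge\omega\wedge\eta
&=-\int_G u\,d(\omega\wedge\eta)
=-\lim_{k\to\infty}\int_G P_k\,d(\omega\wedge\eta)\\
&=\lim_{k\to\infty}\int_G dP_k\wedge\omega\wedge\eta=0.
\end{align*}
Thus $du\wedge\omega\equiv0$ on $G$, a contradiction. Hence $r=m$.
\end{proof}

\section{Proof of Theorems \ref{main_theorem} and \ref{support_theorem}} \label{proof}

We begin by deducing Theorem~\ref{main_theorem} from Theorem~\ref{support_theorem}. The interior of $K$ relative to $V$ has the form $V\cap W$ for an open set $W\subset\Omega$. Theorem~\ref{support_theorem} with $Y=V\cap W$ shows that $E\subset\partial K$. (This step uses no hypothesis on $\partial K$, and so it also proves \cite[Theorem~1.4]{anderson_izzo}.) A second application, with $W=\Omega$ and $Y=\partial K$, shows that $E=\emptyset$. Therefore $A=C(K)$.

For Theorem~\ref{support_theorem} we need one more observation. Differentiating until a smooth hypersurface appears is a classical way to find regular points of an analytic set. The argument works equally well for a set with no analytic structure.

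\begin{lemma} \label{manifold_lemma}
Let $E$ be any subset of $\R^n$, and let $W$ be an open set that meets $E$. Then there are a real-analytic submanifold $M\subset W$, analytically diffeomorphic to a ball, and a nonempty open subset $S$ of $E$ contained in $M$, such that every real-analytic function on $M$ that vanishes on $S$ vanishes identically.
\end{lemma}

\begin{proof}
Consider all pairs $(M,S)$ in which $M\subset W$ is a real-analytic submanifold and $S\subset M$ is a nonempty open subset of $E$. One such pair is $(W,E\cap W)$. Choose a pair with $m=\dim M$ least. After intersecting $M$ and $S$ with a coordinate ball of $M$ about a point of $S$, we may assume that $M$ is a coordinate ball. If $m=0$, then $M=S$ is a point and we are done.

Let $m\ge1$, and let $u$ be real-analytic on $M$ and zero on $S$. Taking real and imaginary parts, we may assume that $u$ is real. The set $S_1=\{x\in S:du(x)\ne0\}$ is open in $E$ and is contained in
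\[ M_1=\{x\in M: u(x)=0,\ du(x)\neq0\}. \]
If $S_1$ were nonempty, the implicit function theorem would make $M_1$ a real-analytic submanifold of dimension $m-1$, and the pair $(M_1,S_1)$ would contradict the choice of $m$. So the first partial derivatives of $u$ also vanish on $S$. Applying this repeatedly, we see that the partial derivatives of all orders vanish on $S$. Since $u$ is real-analytic and $M$ is connected, $u\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{support_theorem}]
Suppose $E\cap W\ne\emptyset$. After shrinking $W$ about a point of $E$, and replacing $Y$ by $Y\cap W$, we may assume that $Y$ is the common zero set of finitely many functions real-analytic on $W$. Take $M$ and $S$ from Lemma~\ref{manifold_lemma}. The dimension $m$ of $M$ is positive, since $E$ has no isolated points.

The functions defining $Y$ vanish on $S$, and hence on $M$. Thus $M\subset Y\subset K$. By Lemma~\ref{nonvanishing_lemma}, there are real-analytic generators $f_1,\ldots,f_m$ of $A$ whose Jacobian determinant in the coordinates of $M$ is not identically zero. This determinant is real-analytic on $M$, and by Lemma~\ref{vanishing_lemma} it vanishes on $S$. That contradicts the choice of $M$ and $S$.
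\end{proof}

\end{document}
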